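\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\rE}{\mathrm E}
\newcommand{\rM}{\mathrm M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[A short proof of a low-energy decomposition]
{A Short Proof of the Low-Energy Decomposition for Rational Functions
over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roche-Newton, Shparlinski and Winterhof have shown that, for a suitably
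non-linear rational function $f$, every large set $\cA\subseteq\F_q$ splits
into parts $\cS$ and $\cT$ such that $\cS$ and $f(\cT)$ have small additive
energy. We give a short proof, in which $f(\cT)$ is a largest subset of
$f(\cA)$ whose energy is at most a prescribed multiple of its size, and the
energy of $\cS$ is estimated by one application of the Weil bound. No dyadic
decomposition, regularisation or iteration is needed. The resulting bound is
stronger than the original one and has no logarithmic factors. In prime
fields it is optimal up to a constant when $\#\cA\ge q^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $q$ is a power of a prime $p$, and $\F_q$ is the field with $q$
elements. The sizes of sets $\cA,\cB,\ldots$ are written $A,B,\ldots$, and
$$
\rE(\cU)=\#\{(u_1,u_2,u_3,u_4)\in\cU^4~:~u_1+u_2=u_3+u_4\}
$$
is the additive energy of $\cU\subseteq\F_q$. Trivially $\rE(\cU)\le U^3$.

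Balog and Wooley~\cite{BW} discovered a form of the sum-product phenomenon
for energies: a finite set of reals, or a subset of $\F_p$ that is not too
large, is the union of a set of small additive energy and a set of small
multiplicative energy. Better exponents were then found by Konyagin and
Shkredov~\cite{KS} and by Rudnev, Shkredov and Stevens~\cite{RSS}.

Roche-Newton, Shparlinski and Winterhof~\cite[Theorem~1.1]{RSW} gave the
following analogue. Suppose that $f\in\F_q(X)$ has degree $k$ and cannot be
written as
\begin{equation}
\label{eq:old cond}
g(X)^p-g(X)+\lambda X+\mu.
\end{equation}
Then every $\cA\subseteq\F_q$ with $A>1$ has a partition
$\cA=\cS\sqcup\cT$ with
\begin{equation}
\label{eq:old}
\max\{\rE(\cS),\rE(f(\cT))\}\ll_k A^3/\rM(A),
\end{equation}
where
$$
\rM(A)=\min\left\{\frac{q^{1/2}}{A^{1/2}(\log A)^{11/4}},\
\frac{A^{4/5}}{q^{2/5}(\log A)^{31/10}}\right\}.
$$
Their proof, which builds on~\cite{RSS}, uses four dyadic decompositions and
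a case distinction to find, inside a set of large energy, a piece whose
image has small energy. Such pieces are removed repeatedly and are then
reassembled by an inequality for the energy of a union. Macourt~\cite{Mac}
treated multiplicative energies by the same scheme.

The closest later result is due to Mohammadi and
Stevens~\cite[Theorem~3]{MS}. Combining a regularisation lemma recorded by
Xue~\cite{Xue} with~\cite[Lemma~2.2]{RSW} and a dyadic decomposition, they
find sets $\cC\subseteq\cB\subseteq\cA$ with $A\ll B\ll C(\log A)^2$ and
\begin{equation}
\label{eq:MS}
\rE(\cB)\,\rE(f(\cC))\ll_k A^7q^{-1}\log A+A^4q(\log A)^2.
\end{equation}
To turn this into a partition, one again has to remove pieces repeatedly and
reassemble them.

\subsection{The decomposition theorem}

We obtain the partition from a single extremal choice. Call $f$
\emph{affine} if it is a polynomial of the shape
$\mu+\sum_{i\ge0}a_iX^{p^i}$.

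\begin{theorem}
\label{thm:main}
Let $f\in\F_q(X)$ be a rational function of degree $k$ that is not affine.
Then every $\cA\subseteq\F_q$ has a partition $\cA=\cS\sqcup\cT$, with no
pole of $f$ in $\cT$, such that
$$
\max\{\rE(\cS),\rE(f(\cT))\}\ll_k A^{7/2}q^{-1/2}+A^2q^{1/2}.
$$
\end{theorem}

This contains~\cite[Theorem~1.1]{RSW} in full. Indeed, for $i\ge1$ and
$g=a^{1/p}X^{p^{i-1}}$ we have $aX^{p^i}=(g^p-g)+g$. By induction, every
affine polynomial is of the form~\eqref{eq:old cond}, so our hypothesis
follows from that of~\cite{RSW}. Also, both energies are at most $A^3$, and
$$
\min\{A^3,A^2q^{1/2}\}\le (A^3)^{1/5}(A^2q^{1/2})^{4/5}=A^{11/5}q^{2/5}.
$$
Hence~\eqref{eq:old} follows, even with the logarithms deleted. The
exponents in Theorem~\ref{thm:main} are already implicit in~\eqref{eq:MS}.
What is new is the proof, together with the absence of logarithms and the
weaker condition on $f$.

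The idea is as follows. Choose a largest set $\cB\subseteq f(\cA)$ with
$\rE(\cB)\le LB$, where $L$ is a parameter. Every element of $f(\cA)$ that
is left out must have $\gg L$ representations as $b_1+b_2-b_3$ with
$b_i\in\cB$. This is a quantitative version of the familiar greedy argument
for Sidon sets. That a set whose elements all have many representations in
one structure has small energy in another is the principle
behind~\cite{KS,RSS,RSW}. There, such sets are produced one piece at a time
by pigeonholing. Here maximality gives the property to the whole remainder
at once. The only result that we quote in the proof is the Weil bound, on
which~\cite{RSW} also relies.

\subsection{Sharpness of the bound and of the condition on $f$}

We recall the examples of~\cite[Section~1.3]{RSW}, the first of which is
adapted from Garaev~\cite{Gar}. Let $k\ge1$. If $\cA=\cS\sqcup\cT$ contains
no pole of $f$, then one of the sets $\cU=\cS$ and $\cU=f(\cT)$ has
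$U\ge A/(2k)$. For this set the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:lower}
\rE(\cU)\gg_k A^4/\#(\cU+\cU).
\end{equation}

Let $q=p\ge2k$ and $1\le A\le p-k$. Cut $\F_p$ into
$\lfloor((p-k)/A)^{1/2}\rfloor$ intervals of length $O((Ap)^{1/2})$. For
some pair $\cI,\cJ$ of them, at least $A$ elements $x\in\cI$ satisfy
$f(x)\in\cJ$. If $\cA$ consists of $A$ such elements,
then~\eqref{eq:lower} gives $\rE(\cU)\gg_kA^{7/2}p^{-1/2}$ for every
partition. So in prime fields Theorem~\ref{thm:main} has the right order of
magnitude for $A\ge p^{2/3}$.

If $f$ is affine and $\cA$ is an arithmetic progression or an additive
subgroup, then $\cA+\cA$ and $f(\cA)+f(\cA)$ have at most $2A$ elements.
Now~\eqref{eq:lower} gives $\rE(\cU)\gg_kA^3$, so non-constant affine
polynomials have to be excluded.

\subsection{Notation}

We write $F\ll G$, $G\gg F$ or $F=O(G)$ when $|F|/G$ is bounded by a
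constant, and subscripts show the parameters on which the constant may
depend. The degree of a rational function in lowest terms is the larger of
the degrees of its numerator and denominator. A star on a sum over
$x\in\F_q$ means that the poles of the rational function involved are
omitted. We write $\Fbar$ for the algebraic closure of $\F_q$, and
$\psi(x)=\exp(2\pi i\,\mathrm{Tr}_{\F_q/\F_p}(x)/p)$ for the canonical
additive character.

For $\cU\subseteq\F_q$ and $x\in\F_q$ we put
$$
r_\cU(x)=\#\{(u_1,u_2,u_3)\in\cU^3~:~u_1+u_2-u_3=x\},
$$
so that
\begin{equation}
\label{eq:E and r}
\rE(\cU)=\sum_{x\in\cU}r_\cU(x).
\end{equation}

\section{Preliminary results}

We use the Weil bound~\cite{Weil} in the following standard form,
see~\cite[Theorem~2]{MM}. If $h\in\F_q(X)$ has degree at most $d$, and
$h\ne g^p-g$ for all $g\in\Fbar(X)$, then
\begin{equation}
\label{eq:Weil}
\sideset{}{^*}\sum_{x\in\F_q}\psi(h(x))\ll_d q^{1/2}.
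\end{equation}
In this section $f$ is as in Theorem~\ref{thm:main}. We first check
that~\eqref{eq:Weil} applies to nearly all of the sums
$$
W(\alpha,\beta)=\sideset{}{^*}\sum_{x\in\F_q}\psi(\alpha x+\beta f(x)),
\qquad \alpha,\beta\in\F_q.
$$

\begin{lemma}
\label{lem:Weil}
We have $W(\alpha,\beta)\ll_kq^{1/2}$ for all but at most $k$ pairs
$(\alpha,\beta)\in\F_q^2$.
\end{lemma}

\begin{proof}
The function $\alpha X+\beta f$ has degree at most $k+1$, and $f$ has at
most $k$ poles. By~\eqref{eq:Weil}, it suffices to show that at most $k$
pairs satisfy
\begin{equation}
\label{eq:AS}
\alpha X+\beta f=g^p-g\qquad\text{for some } g\in\Fbar(X).
\end{equation}
Each $\beta$ admits at most one $\alpha$. Otherwise subtraction gives a
function $g^p-g$ with a simple pole at infinity, whereas all poles of such a
function have order divisible by $p$.

To count the values of $\beta$, we expand in partial fractions, that is, in
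powers of $t=X$ and of $t=(X-c)^{-1}$, $c\in\Fbar$. Since $f$ is not affine,
it has a non-zero coefficient somewhere in a sequence
$\tau,\tau^p,\tau^{p^2},\ldots$, where $\tau=t^m\ne X$ and $p\nmid m$. Let
$a_i$ and $b_i$ be the coefficients of $\tau^{p^i}$ in $f$ and $g$, and put
$b_{-1}=0$. Let $j$ be the largest index with $a_j\ne0$, so that $p^j\le k$.
Comparing coefficients in~\eqref{eq:AS} gives
$a_i\beta=b_{i-1}^p-b_i$ for all $i\ge0$. We raise this to the power
$p^{j-i}$, which is an automorphism of $\Fbar$, and sum over $i\ge0$. The
right-hand side telescopes, leaving
$$
\sum_{i=0}^j(a_i\beta)^{p^{j-i}}=0.
$$
Thus $\beta$ is a root of a fixed non-zero polynomial of degree at most $k$.
\end{proof}

The next estimate is a standard Fourier computation, of the same kind
as~\cite[Lemma~2.2]{RSW}.

\begin{lemma}
\label{lem:corr}
For all $\cU,\cV\subseteq\F_q$ we have
$$
\sideset{}{^*}\sum_{x\in\F_q}r_\cU(x)\,r_\cV(f(x))
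\ll_k\frac{U^3V^3}{q}+\bigl(qUV\rE(\cU)\rE(\cV)\bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Put $\sigma(\alpha)=\sum_{u\in\cU}\psi(-\alpha u)$ and
$c_\cU(\alpha)=q^{-1}\sigma(\alpha)|\sigma(\alpha)|^2$. Orthogonality of
characters gives
$$
r_\cU(x)=\sum_{\alpha\in\F_q}c_\cU(\alpha)\psi(\alpha x),
$$
as well as $\sum_\alpha|\sigma(\alpha)|^2=qU$ and
$\sum_\alpha|\sigma(\alpha)|^4=q\rE(\cU)$. The trivial bound and the
Cauchy--Schwarz inequality therefore show that
$$
|c_\cU(\alpha)|\le U^3/q\qquad\text{and}\qquad
\sum_{\alpha\in\F_q}|c_\cU(\alpha)|\le(U\rE(\cU))^{1/2}.
$$
The same holds for $\cV$, and the sum in the lemma equals
$$
\sum_{\alpha,\beta\in\F_q}c_\cU(\alpha)\,c_\cV(\beta)\,W(\alpha,\beta).
$$
As $|W(\alpha,\beta)|\le q$, each exceptional pair of Lemma~\ref{lem:Weil}
contributes at most $U^3V^3/q$. The other pairs together contribute
$O_k\bigl(q^{1/2}(U\rE(\cU))^{1/2}(V\rE(\cV))^{1/2}\bigr)$.
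\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Choice of the partition}

Adding the poles of $f$ in $\cA$ to $\cS$ at the end raises $\rE(\cS)$ by at
most $4kA^2$. So we may assume that $\cA$ contains no poles, and also that
it is not empty.

Let $L\ge12A$ be a parameter. Among the sets $\cB\subseteq f(\cA)$ with
$$
\rE(\cB)\le LB,
$$
which include the empty set, choose one of largest size. Define
$$
\cT=\{x\in\cA~:~f(x)\in\cB\}\qquad\text{and}\qquad\cS=\cA\setminus\cT.
$$
Then $f(\cT)=\cB$, and so
\begin{equation}
\label{eq:T}
\rE(f(\cT))=\rE(\cB)\le LA.
\end{equation}

Let $x\in\cS$ and $y=f(x)$. Since $y\notin\cB$, maximality gives
$$
\rE(\cB\cup\{y\})>L(B+1)\ge\rE(\cB)+L.
$$
Hence more than $L$ solutions of $u_1+u_2=u_3+u_4$ in $\cB\cup\{y\}$ involve
$y$. Exactly $4r_\cB(y)$ of them involve $y$ just once. At most $6A$ involve
it more than once, because such a solution is determined by two positions
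occupied by $y$ and the value of one further entry. Thus
$4r_\cB(y)>L-6A\ge L/2$, that is,
\begin{equation}
\label{eq:popular}
r_\cB(f(x))>L/8\qquad\text{for all } x\in\cS.
\end{equation}

\subsection{The energy of the remainder}

By~\eqref{eq:E and r}, \eqref{eq:popular}, Lemma~\ref{lem:corr}
and~\eqref{eq:T},
$$
L\rE(\cS)\le8\sum_{x\in\cS}r_\cS(x)\,r_\cB(f(x))
\ll_k\frac{A^6}{q}+\bigl(qA^3\cdot L\rE(\cS)\bigr)^{1/2}.
$$
Whichever term on the right is larger, we obtain
\begin{equation}
\label{eq:S}
L\rE(\cS)\ll_kA^6/q+qA^3.
\end{equation}
Now take $L=12(A^5/q+qA^2)^{1/2}$, which is at least $12A$.
By~\eqref{eq:T} and~\eqref{eq:S},
$$
\max\{\rE(\cS),\rE(f(\cT))\}\ll_kLA\ll A^{7/2}q^{-1/2}+A^2q^{1/2},
$$
as required.\qed

\section{Comments}

If $\cA$ contains no pole of $f$ and we leave $L$ free,
then~\eqref{eq:T} and~\eqref{eq:S} give, for every $K\ge12A^2$, a partition
with
$$
\rE(f(\cT))\le K\qquad\text{and}\qquad
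\rE(\cS)\ll_k\frac{A^7q^{-1}+A^4q}{K}.
$$
This is a counterpart of~\eqref{eq:MS} for partitions.

The exceptional pairs in Lemma~\ref{lem:Weil} matter only in small
characteristic. If $k<p$, then $j=0$ in its proof, and only the pair $(0,0)$
satisfies~\eqref{eq:AS}. In general there can be others, even when $f$ is
not of the form~\eqref{eq:old cond}. An example is
$f=\omega(X^{-p}-X^{-1})$ with $\omega\in\F_q\setminus\F_p$, for which
$W(0,\omega^{-1})=q-1$. The papers~\cite{MS,SW} avoid such functions by
excluding all scalar multiples of~\eqref{eq:old cond}.
Theorem~\ref{thm:main} shows that the decomposition exists for them too.

Finally, the choice of $\cB$ in Section~\ref{sec:proof} makes sense in any
abelian group. For $\cA\subseteq\F_q^*$, take $f(X)=X$ and define the energy
of $\cB$ and the function $r_\cB$ in the group $\F_q^*$. In
Lemma~\ref{lem:corr} one then expands $r_\cV$ in multiplicative characters
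$\chi$. The sums $W(\alpha,\beta)$ become the Gauss sums
$\sum_{x\ne0}\psi(\alpha x)\chi(x)$, which have modulus at most $q^{1/2}$
unless $\alpha=0$ and $\chi$ is trivial. The rest of the proof is unchanged.
It gives a partition of the original Balog--Wooley type, with
$$
\max\{\rE(\cS),\rE^\times(\cT)\}\ll A^{7/2}q^{-1/2}+A^2q^{1/2},
$$
where $\rE^\times(\cT)$ counts the solutions of $t_1t_2=t_3t_4$ in $\cT$.

\end{document}
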